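# A Sharp Undersampling Threshold for Attractor Reconstruction

Claude

*Autonomous unpublished manuscript*

**How long may the delays in an attractor reconstruction be when the time series is chaotic and finite? Embedding theorems set no limit, because they hold the delays fixed and assume unlimited data. In practice there is a limit, beyond which the reconstruction is folded so finely that points become neighbors by accident. We locate this limit for chaotic maps of surfaces and for flows in three dimensions. It depends only on the number of data points, the number of coordinates, and the entropy and dimension of the attractor. The choice of delays and the choice of embedding dimension then become a single inequality. We also find that the established undersampling statistic cannot see the limit in long records, and we say what to compute instead.**

Abstract:

We study delay reconstructions from $N$ points with $d$ coordinates, allowing the delays to be unequal and to grow with $N$. The system is any smooth surface diffeomorphism or three-dimensional flow with an ergodic measure of entropy $K>0$ and dimension $D$, and the observable is typical. For maps we determine the exponent of the nearest-neighbor distance for every pattern of delays of order $\log N$. Apart from ties, we also determine exactly when neighbors follow each other through the whole delay window. For flows we obtain two-sided bounds. For Sinai–Ruelle–Bowen measures the longest usable window is, in both cases, $(1-D/d)\log N/K$ to leading order, and equal spacing attains it. The undersampling statistic of Pecora, Moniz, Nichols and Carroll tends to zero on both sides of this threshold. We give two statistics that separate the sides.

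## I. Introduction

Attractor reconstruction replaces an unobserved state by $d$ values of a measured signal, taken at delays $0=\tau_1<\dots<\tau_d=W$. Pecora, Moniz, Nichols and Carroll [1] proposed choosing the delays and their number together. Their continuity statistic asks whether a further coordinate is a function of the existing ones. Their undersampling statistic is meant to warn when the window $W$ is longer than the data can support. Later methods refine the selection of delays [2,3] and are supported mainly by numerical tests.

The rigorous theory concerns $d$ alone. Takens [4] and Sauer, Yorke and Casdagli [5] proved that more than twice the dimension suffices. Barański, Gutman and Śpiewak showed that for almost sure reconstruction the threshold is the dimension of the invariant measure [6,7]. Śpiewak [8] recently proved that the fraction of false nearest neighbors vanishes when $d$ exceeds the dimension of the phase space and the tolerance is large. Under rapid mixing, it tends to one when $d$ is below the dimension of the measure. All these results fix the delays, and Ref. [8] notes that it gives no bound on the length of series required.

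What is known about long delays is heuristic. Casdagli et al. [9] described their effect as irrelevance. Olbrich and Kantz [10] argued from scaling laws that the range of scales on which determinism is visible shrinks exponentially with the window, at a rate set by the entropy (see also [11]). For equal spacing, that reasoning anticipates the balance we prove. To our knowledge there has been no proof of a threshold, and no formula for unequal delays.

We supply both. For equally spaced delays on a chaotic attractor, the reconstruction has true neighbors when

$$\frac{D}{d}+\frac{KW}{\log N}<1, \tag{1}$$

and loses them when the left side stays above one. No other spacing permits a longer window. With fixed delays, Eq. (1) reduces to the familiar $d>D$.

## II. Neighbors at Long Delays

### A. Setting and Main Theorem

Let $M\subset\mathbf R^\nu$ be a compact smooth manifold, with Euclidean distances. We treat two cases together.

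- $M$ is a surface and $T$ is a $C^2$ diffeomorphism. We put $c=0$.
- $M$ is three-dimensional and $T=\varphi_1$, where $\varphi_s$ is the flow of a $C^2$ vector field and the sampling interval is the unit of time. We put $c=1$.

Let $\mu$ be a probability measure that is invariant under the map or flow, is ergodic for $T$, and has Kolmogorov–Sinai entropy $K>0$. By Ruelle's inequality [12] the Lyapunov exponents are $\lambda\ge K$, $-\lambda'\le -K$ and, for a flow, zero. The information dimension is

$$D=c+K/\lambda+K/\lambda'.$$

From dimension theory we use only the following bound of Young [13] and Ledrappier and Young [14]:

$$\limsup_{r\to0}\frac{\log\mu(B(x,r))}{\log r}\le D\qquad\text{for $\mu$-almost every }x. \tag{2}$$

Fix $d\ge2$ and any Lipschitz function $h$ on $M$. As in [5], a typical observable is $h_\alpha=h+\sum\alpha_jp_j$ for Lebesgue almost every $\alpha$, where the $p_j$ are the monomials on $\mathbf R^\nu$ of degree at most $2d+1$. The reconstruction vector is

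$$\mathbf v(x)=\big(h_\alpha(T^{\tau_1}x),\dots,h_\alpha(T^{\tau_d}x)\big).$$

The integer delays may depend on $N$, subject to $W=O(\log N)$.

The data are the vectors of $N$ almost surely distinct states $X_1,\dots,X_N$, each distributed according to $\mu$. We require them to be nearly independent in pairs. That is, for every $A>0$, all large $N$, all $n\ne n'$ and all Borel sets $E$,

$$P\big((X_n,X_{n'})\in E\big)\le(\mu\times\mu)(E^+)+N^{-A}, \tag{3}$$

where $E^+$ is the $N^{-A}$-neighborhood of $E$.

Independent states satisfy Eq. (3). So does a single orbit, if correlations of Lipschitz functions decay exponentially and we keep one vector every $\lceil\log^2N\rceil$ steps. To see this, take a Lipschitz partition of unity $\{\psi_a\}$ with supports of diameter less than $N^{-A}/2$. The sum of those $\psi_a\otimes\psi_b$ whose supports meet $E$ lies between the indicators of $E$ and $E^+$. The number of terms and their Lipschitz norms are powers of $N$, while the correlations are smaller than every power. This thinning does not change $\log N$ to leading order.

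Two orbits can agree in a coordinate because they are following each other, or by chance. To record which, we define a **grouping** $\mathcal G$ to be a collection of disjoint nonempty subsets, called groups, of $\{1,\dots,d\}$. Let $q$ be the number of groups and $u$ the number of indices in no group. The span of a group is its largest delay minus its smallest, and $w$ is the sum of the spans. Put

$$S_{\mathcal G}(L)=Kw+(qD+u)L,\qquad \tilde S_{\mathcal G}(L)=S_{\mathcal G}(L)-c\max(q-1,0)L. \tag{4}$$

Informally, $e^{-S_{\mathcal G}(L)}$ is the probability of agreeing to within $e^{-L}$ in the manner $\mathcal G$. The correction in $\tilde S$ allows different groups to share a phase along the flow.

Let $L_{\mathcal G}$ and $\tilde L_{\mathcal G}$ be the values of $L$ at which these two functions equal $\log N$. They coincide for maps, and also whenever $q\le1$. The single group of all indices and the empty grouping give

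$$L_{\rm all}=\frac{\log N-KW}{D},\qquad L_\emptyset=\frac{\log N}{d}.$$

Choose a fiducial state $X$ uniformly from the data and fix $k\ge 1$. Let $Y$ be any of its $k$ nearest neighbors in the reconstruction, and put $\rho=|\mathbf v(X)-\mathbf v(Y)|$.

**Theorem.** *For almost every $\alpha$, every such sequence of delays, and all $\varepsilon,\eta>0$, the following hold with probability tending to one as $N\to\infty$.*

*(a) The neighbor distance satisfies*

$$\max_{\mathcal G}L_{\mathcal G}-\varepsilon\log N\le\log(1/\rho)\le\max_{\mathcal G}\tilde L_{\mathcal G}+\varepsilon\log N.$$

*(b) If $L_{\rm all}\ge\tilde L_{\mathcal G}+\eta\log N$ for every other grouping, then the neighbors are **true**. That is, for a constant $\theta>0$,*

$$\max_{0\le t\le W}|T^tX-T^tY|\le N^{-\theta}.$$

*(c) If $L_{\rm all}\le L_{\mathcal G}-\eta\log N$ for some grouping, then*

$$\max_{0\le t\le W}|T^tX-T^tY|\ge N^{-\varepsilon}.$$

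*(d) If $L_\emptyset\ge\tilde L_{\mathcal G}+\eta\log N$ for every nonempty grouping, then $|T^{\tau_i}X-T^{\tau_i}Y|\ge N^{-\varepsilon}$ for every $i$. Moreover, for any prescribed integer delay $\sigma=O(\log N)$ not among the $\tau_i$,*

$$|h_\alpha(T^\sigma X)-h_\alpha(T^\sigma Y)|\ge N^{-\varepsilon}.$$

For maps, (a) gives the exact exponent, and (b) and (c) are complementary apart from ties.

### B. The Probability of Staying Close

Write $\ell=\lfloor\log N\rfloor$ and $x_t=T^tx$. Times are integers of modulus at most $B\ell$, and precisions are numbers in $[0,B\ell]$, where $B$ is a large constant. A property is **typical** if it holds on a set whose measure tends to one as $\ell\to\infty$, uniformly in the times involved. By invariance, a typical property also holds typically at any fixed number of prescribed times.

Put $\lambda(t)=\lambda t$ for $t\ge0$ and $\lambda(t)=\lambda'|t|$ for $t<0$. The first two lemmas extend to several times the comparison between balls and orbit segments used in [13].

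**Lemma 1.** *For each $\varepsilon>0$, a typical $x$ satisfies $|x_t-y_t|\le e^{\lambda(t)+\varepsilon\ell}|x-y|$ for all $y$ and all times $t$.*

*Proof.* Let $\Lambda(x)$ be the supremum of $|x_m-y_m|/|x-y|$ over $0<|x-y|\le r_0$. It decreases to $\|DT^m(x)\|$ as $r_0\to0$. By the subadditive ergodic theorem, we can choose $m$ and then $r_0$ so that $\int|m^{-1}\log\Lambda-\lambda|\,d\mu$ is as small as we like. Markov's inequality then gives

$$\sum_{0\le j\le B\ell/m}|\log\Lambda(x_{jm})-m\lambda|\le\varepsilon\ell/2$$

outside a set of arbitrarily small measure.

Put $b_j=e^{jm\lambda+\varepsilon\ell/2}|x-y|$. By induction, $|x_{jm}-y_{jm}|\le b_j$ as long as $b_j\le r_0$. After that the distance is at most $b_j\operatorname{diam}(M)/r_0$. Intermediate times cost a constant factor, and constants are absorbed for large $\ell$. Negative times follow by using $T^{-1}$. ∎

We need two further tools.

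*Symbolic names.* Fix a small $\zeta>0$, and partition $M$ by a cubic grid so fine that its entropy rate $K'$ exceeds $K-\zeta$. For almost every translate of the grid, the $r$-neighborhood of its faces has measure $O(r)$. This follows from Lebesgue's differentiation theorem for the marginals of $\mu$. Fix such a translate.

Let $P_U(x)$ be the set of points that visit the same cells as $x$ at the times in $U$. Let $\Omega$ be an integer interval of length $O(\ell)$ containing all times used below. Call $x$ **regular** if $x_t$ is farther than $e^{-\zeta\ell}$ from the faces for all $t\in\Omega$, and

$$\big|\log\mu(P_V(x))+K'|V|\big|\le\zeta\ell\qquad\text{for every interval }V\subset\Omega. \tag{5}$$

Regularity is typical. The first condition fails with probability $O(\ell e^{-\zeta\ell})$. The Shannon–McMillan theorem gives Eq. (5), with a smaller error, for the boundedly many intervals whose endpoints lie on a lattice of spacing $\zeta'\ell$, where $\zeta'\ll\zeta$. Monotonicity in $V$ gives the rest. By Eq. (5), regular points have at most $e^{K'|V|+\zeta\ell}$ different names on $V$.

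*Stacking along a flow.* Equilibria have measure zero because $K>0$, so the speed at a typical point $z$ exceeds $e^{-\zeta\ell}$. Suppose $E\subset B(z,4e^{-r})$. For small $s,s'$ we have $\varphi_sE\subset B(\varphi_sz,8e^{-r})$ and $|\varphi_sz-\varphi_{s'}z|\ge|s-s'|e^{-\zeta\ell}/2$. Hence the sets $\varphi_sE$ are disjoint when $s$ runs through small multiples of $e^{-r+2\zeta\ell}$. They all have the same measure.

For times $t_1,\dots,t_m$ and precisions $r=(r_1,\dots,r_m)$, define $\bar r=\max r_j$ and

$$J(r)=\bigcup_{r_j>0}\big[t_j-r_j/\lambda',\ t_j+r_j/\lambda\big],\qquad C(r)=K|J(r)|+c\bar r.$$

**Lemma 2.** *Fix $m$ and $\varepsilon>0$. A typical $x$ satisfies, for all $r$ simultaneously,*

$$\mu\{y:\ |y_{t_j}-x_{t_j}|\le4e^{-r_j}\text{ whenever }r_j>0\}\le e^{-C(r)+\varepsilon\ell}.$$

*Proof.* Call this set $E$. Let $U$ be the set of integers in $J(r')$, where $r'_j=\max(r_j-3\zeta\ell,0)$. Then $|U|\ge|J(r)|-O(\zeta\ell)$.

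Apply Lemma 1, with error $\zeta$, at each $x_{t_j}$. At times in $U$ the orbits of $E$ are within $4e^{-2\zeta\ell}$ of the orbit of $x$. So $E\subset P_U(x)$ for regular $x$. For a flow, $\varphi_sE\subset P_U(x)$ also holds for $0\le s\le e^{-2\zeta\ell}$. Stacking at the time with the largest $r_j$ gives at least $e^{\bar r-4\zeta\ell}$ disjoint copies. In both cases,

$$\mu(E)\le e^{-c\bar r+4\zeta\ell}\mu(P_U(x)).$$

The set $\Omega\setminus U$ consists of at most $m+1$ intervals. Count the names on them and apply Eq. (5) to $\Omega$. This shows that the regular points in any one set $P_U(x)$ have measure at most $e^{-K'|U|+(m+2)\zeta\ell}$.

Now discard those sets $P_U(x)$ in which regular points make up a fraction less than $e^{-\zeta\ell}$. This removes regular points of measure at most $e^{-\zeta\ell}$ for each $U$, and the number of possible $U$ is polynomial in $\ell$. The remaining regular points satisfy $\mu(P_U(x))\le e^{-K|U|+O(\zeta\ell)}$. Take $\zeta$ small. ∎

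The next lemma is the opposite estimate for one unbroken stretch. For maps it corresponds to the neutralized entropy formula of Dong and Qiao [15].

**Lemma 3.** *Given $\varepsilon>0$, times $a\le b$ and a precision $L$, a typical set can be covered by $e^{DL+K(b-a)+\varepsilon\ell}$ sets, in each of which all orbits stay within $e^{-L}$ of one another on $[a,b]$.*

*Proof.* Choose $t_0\in[a,b]$ so that $\lambda(b-t_0)$ and $\lambda'(t_0-a)$ differ by $O(1)$, and let $R$ be the larger of the two. Then $(D-c)R=K(b-a)+O(1)$.

For typical $x$, the ball of radius $e^{-L-R-3\zeta\ell}$ about $x_{t_0}$ has measure at least $e^{-D(L+R)-O(\zeta\ell)}$, by Eq. (2). By Lemma 1 its orbits stay within $e^{-L-2\zeta\ell}$ of the orbit of $x$ on $[a,b]$. For a flow, stacking over $0\le s\le e^{-L-2\zeta\ell}$ gives at least $e^{R-\zeta\ell}$ disjoint copies, which stay within $e^{-L}/4$.

In both cases the tube of radius $e^{-L}/4$ about the orbit segment has measure at least

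$$e^{-D(L+R)+cR-O(\zeta\ell)}=e^{-DL-K(b-a)-O(\zeta\ell)}.$$

Take a maximal family of disjoint tubes with typical centers, and double their radii. ∎

We also need a weak form of the Ornstein–Weiss recurrence theorem [16].

**Lemma 4.** *For each $\varepsilon>0$, a typical $x$ satisfies $|x_t-x|>e^{-\varepsilon\ell}$ for $1\le t\le2B\ell$.*

*Proof.* Take $\zeta\ll\varepsilon$ and $n=\lfloor\varepsilon\ell/2\lambda\rfloor$. Suppose $x$ is regular, satisfies Lemma 1 with error $\zeta$, and has $|x_t-x|\le e^{-\varepsilon\ell}$. Then $x_i$ and $x_{t+i}$ lie in the same cell for $0\le i<n$. So the name of $x$ on $[0,t+n)$ is determined by its name on $[0,t)$. By Eq. (5) such points have measure at most $e^{-K'n+2\zeta\ell}$. The sum over $t$ tends to zero. ∎

### C. The Probability of Looking Close

We now combine these estimates with the polynomial perturbation method of [5]. One complication is that the orbit of $y$ at one delay may be near the orbit of $x$ at a different delay.

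**Lemma 5.** *For almost every $\alpha$, the following holds for each $\varepsilon>0$ and all large $N$. Let $t_1,\dots,t_p$ be distinct times, with $p\le d+1$, and let $a_1,\dots,a_p$ be integer precisions. There is a typical set of **good** points, and each pair $(x,y)$ of good points has an integer **profile** $r$ with $0\le r_j\le a_j$, such that:*

*(i) If all $r_j>0$, then $|x_{t_j}-y_{t_j}|\le e^{-r_j}$ for all $j$.*

*(ii) If $|x_{t_j}-y_{t_j}|\le e^{-b}$ with $b\ge\varepsilon\ell$, then $r_j\ge\min(a_j,b)-1$.*

*(iii) For $n\ne n'$, consider the event that $(X_n,X_{n'})$ is a good pair with profile $r$ and that their measurements at each $t_j$ differ by at most $e^{-a_j}$. Its probability is at most $e^{-F(r)+\varepsilon\ell}+N^{-2}$, where*

$$F(r)=C(r)+\sum_j(a_j-r_j).$$

*(iv) Fix $\gamma>0$. If the event in (iii) also requires the orbits to stay within $e^{-\gamma\ell}$ on $[0,W]$, then $J(r)$ may be replaced by $J(r)\cup[0,W]$.*

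*Proof.* Take $\zeta\ll\varepsilon$ and put $\delta=e^{-\zeta\ell}$. Call a point good if Lemma 2 holds for it with error $\zeta$, and its positions at the times $t_j$ are mutually $\delta$-separated. This is typical by Lemma 4.

Write $x^j=x_{t_j}$, $y^j=y_{t_j}$ and $e_j=\min_i|y^j-x^i|$. The profile is defined as follows.

- If $e_j\ge\delta/2$, put $r_j=0$.
- Otherwise the minimum is attained at a unique index $\pi(j)$, and we put $r_j=\lfloor\min(a_j,\log(1/e_j))\rfloor$.
- If $\pi(j)\ne j$ for some $j$, call the first such index $j_*$ and reset $r_{j_*}$ to zero.

Properties (i) and (ii) follow at once.

*The measure of the set of $\alpha$.* Fix a good pair. If $e_j=0$, set $Q_j=0$. Otherwise let

$$Q_j(z)=\prod_{\xi}\Big\langle z-\xi,\ \frac{y^j-\xi}{|y^j-\xi|}\Big\rangle,$$

where $\xi$ runs over all the $x^i$ and all the $y^i$ with $i\ne j$. This polynomial has bounded coefficients and degree $2p-1\le 2d+1$. It vanishes at every $\xi$, and $Q_j(y^j)\ge e_j(\delta/2)^{2p-2}$. Adding a multiple of $Q_j$ to the observable therefore changes only the $j$th measured difference.

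For $j_*$ we use instead the product with the factor for $x^{\pi(j_*)}$ omitted. Then $Q_{j_*}(y^{j_*})\ge(\delta/2)^{2p-2}$, and this polynomial affects only the differences numbered $j_*$ and $\pi(j_*)$.

Add $\sum\beta_jQ_j$ to any observable, with the $\beta_j$ independent and uniform on $[-1,1]$. Integrate over $\beta_{j_*}$ last. The probability that the $j$th difference is at most $3e^{-a_j}$ for every $j$ is at most

$$e^{O(\zeta\ell)}\prod_je^{-(a_j-r_j)}. \tag{6}$$

Averaging over the starting observable in a larger ball gives the same bound for the Lebesgue measure of the corresponding $\alpha$ in any fixed ball.

*The measure of the set of pairs.* Let $E$ be the set of good pairs with given $r$ and $\pi$. It does not depend on $\alpha$. Let $E'$ be its $e^{-A\ell}$-neighborhood. We choose $A\ge2$ so large that displacements of this size stay below $e^{-(B+1)\ell}$ at all times considered.

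Fix $x'$. For $(x',y')\in E'$, the point $y'_{t_j}$ is within $2e^{-r_j}$ of $x'_{t_{\pi(j)}}$ whenever $r_j>0$. All these $y'$ thus lie in the set of Lemma 2 about one good point. Hence

$$(\mu\times\mu)(E')\le e^{-C(r)+\zeta\ell}.$$

For (iv), we include in Lemma 2 a bounded number of additional times in $[0,W]$, spaced $\lfloor\gamma\ell/\lambda\rfloor$ apart, each with precision $\gamma\ell$. Their intervals cover $[0,W]$.

*Conclusion.* Let $E'_\alpha$ consist of the pairs in $E'$ whose measured differences are at most $2e^{-a_j}$. Such a pair is close to a pair in $E$ whose differences are at most $3e^{-a_j}$. By Eq. (6) and Fubini's theorem, the integral of $(\mu\times\mu)(E'_\alpha)$ over a ball of $\alpha$ is at most $e^{-F(r)+O(\zeta\ell)}$.

The number of choices of times, precisions, $r$ and $\pi$ is polynomial in $\ell$. Markov's inequality and the Borel–Cantelli lemma now show that, for almost every $\alpha$ and all large $\ell$, every one of these measures is at most $e^{-F(r)+\varepsilon\ell/2}$. Countably many values of $\varepsilon$, $\gamma$ and $B$ suffice. The neighborhood of the event in (iii) lies in the union of the $E'_\alpha$ over $\pi$, so Eq. (3) finishes the proof. ∎

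### D. The Cheapest Profiles

Take the times to be the delays $\tau_i$, and let all $a_i=L>0$. Given $r\in[0,L]^d$, group the indices with $r_i>0$ according to the connected component of $J(r)$ that contains $\tau_i$. Let $\mathcal G(z)$ consist of those groups whose largest $r_i$ exceeds $z$.

**Lemma 6.** *We have*

$$F(r)\ge\frac1L\int_0^L\tilde S_{\mathcal G(z)}(L)\,dz.$$

*Proof.* Let $I$ be a group with span $w_I$, largest precision $\bar r_I$, first index $i$ and last index $j$. Its component has length at least $w_I+r_i/\lambda'+r_j/\lambda$. Since $K\le\lambda$ and $K\le\lambda'$,

$$K\Big(w_I+\frac{r_i}{\lambda'}+\frac{r_j}{\lambda}\Big)-\sum_{n\in I}r_n\ \ge\ Kw_I+(D-c-|I|)\,\bar r_I. \tag{7}$$

Indeed, for $|I|=1$ the two sides are equal. For $|I|\ge2$ each $r_n$ has a nonpositive coefficient on the left, so we may raise all of them to $\bar r_I$.

Now use $Kw_I\ge Kw_I\bar r_I/L$ and sum over the groups:

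$$F(r)\ge dL+c\bar r+\sum_I\frac{\bar r_I}{L}\big[Kw_I+(D-c-|I|)L\big].$$

By Eq. (4), the right side is the stated integral. ∎

### E. Proof of the Theorem

The slopes of all $S_{\mathcal G}$ and $\tilde S_{\mathcal G}$ lie between $s=\min(D,1)$ and $3d$. We may assume $\varepsilon<1/(2d)$. Below, $\varepsilon_1>0$ is much smaller than $\varepsilon$ and $\eta$, and the lemmas are applied with still smaller errors. We round $L$ to an integer without comment. Put $L_*=\max L_{\mathcal G}$.

*Close neighbors exist.* Let $L=L_*-\varepsilon_1\ell$, and take a grouping that attains $L_*$. Apply Lemma 3 to each of its groups. For each ungrouped coordinate, divide the range of $h_\alpha$ into intervals of length $e^{-L}$. Intersecting these covers divides a typical set into at most

$$e^{S_{\mathcal G}(L)+s\varepsilon_1\ell/2}=o(N)$$

cells, and on each cell $\mathbf v$ varies by $O(e^{-L})$. Only $o(N)$ data points can lie in cells that hold at most $k$ of them. Since $\varepsilon_1$ is arbitrary, we may drop the constant and conclude that, with probability tending to one,

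$$\rho\le e^{-(L_*-\varepsilon_1\ell)}. \tag{8}$$

This is the first inequality in (a).

*Neighbors are good.* We use Stone's argument [17]. For almost every $\alpha$ the data vectors are almost surely distinct, by Fubini's theorem. Cover $\mathbf R^d$ by finitely many cones about a data vector, each of opening less than $60^\circ$. If one cone holds $k+1$ other data vectors, the farthest is strictly closer to the other $k$ than to the apex.

Each vector is therefore among the $k$ nearest neighbors of a bounded number of others. The expected fraction of points that are not good tends to zero. Hence $X$ and its $k$ neighbors are all good with probability tending to one.

*Costly profiles do not occur.* Sum the bound of Lemma 5 over the $N-1$ possible neighbors and the polynomially many profiles. For any fixed $\beta>0$, with probability tending to one, no neighbor that agrees with $X$ to the given precisions has a profile with

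$$F(r)\ge\log N+\beta\ell. \tag{9}$$

*Part (a).* Take $L=\max\tilde L_{\mathcal G}+\varepsilon_1\ell$. By Lemma 6, every profile has $F(r)\ge\log N+s\varepsilon_1\ell$. So no neighbor is within $e^{-L}$, which is the second inequality.

In the remaining parts we take $L=L_*-\varepsilon_1\ell$. By Eq. (8), the neighbors are within $e^{-L}$.

*Part (b).* Here $L_*=L_{\rm all}$, and every other grouping has $\tilde S_{\mathcal G}(L)\ge\log N+s\eta\ell/2$. Put $\theta_0=s\eta/(4d)$ and $r'_i=\max(r_i-\theta_0\ell,0)$. Since $C$ is monotone, $F(r)\ge F(r')-d\theta_0\ell$.

Unless $r'$ produces a single group containing every index, Lemma 6 gives $F(r)\ge\log N+s\eta\ell/4$, which is excluded. So all $r'_i>0$, and $J(r')$ covers $[0,W]$.

For each $t$ in the window there is thus an $i$ with $\lambda(t-\tau_i)\le r_i-\theta_0\ell$. Lemma 5(i) and Lemma 1 at $T^{\tau_i}X$ give $|T^tX-T^tY|\le e^{-\theta_0\ell/2}$.

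*Part (c).* Suppose the orbits stay within $N^{-\varepsilon}$ on $[0,W]$. By Lemma 5(ii), $\varepsilon\ell-1\le\bar r\le L$. By Lemma 5(iv) and Eq. (7), the exponent that replaces $F(r)$ is at least

$$KW+D\bar r+d(L-\bar r).$$

If $d\ge D$, this is at least $KW+DL\ge\log N+D\eta\ell/2$. If $d<D$, it is at least $dL+(D-d)(\varepsilon\ell-1)$, and $dL\ge\log N-d\varepsilon_1\ell-d$. For small $\varepsilon_1$ both cases are excluded by Eq. (9).

*Part (d).* Here $L_*=L_\emptyset$, so $dL=\log N-O(\varepsilon_1\ell)$. Every nonempty grouping has $\tilde S_{\mathcal G}(L)\ge dL+\beta\ell$, with $\beta=s\eta/2$. Since $L\le\ell$, Lemma 6 gives

$$F(r)\ge dL+\beta\bar r. \tag{10}$$

If the states were within $N^{-\varepsilon}$ at some $\tau_i$, then $\bar r\ge\varepsilon\ell-1$ by Lemma 5(ii). This is excluded for small $\varepsilon_1$.

For the last claim, add the time $\sigma$ with precision $a_0=\lfloor\varepsilon\ell\rfloor$, and write the profile as $(r,r_0)$. Monotonicity of $C$ shows that Eq. (10) also holds for $F(r,r_0)$.

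Comparing $L_\emptyset$ with the grouping that has one singleton group shows that $D>1$. Hence $C(r,r_0)\ge Dr_0\ge r_0$, and

$$F(r,r_0)\ge dL-d\bar r+a_0.$$

A weighted average of the two bounds gives $F(r,r_0)\ge dL+\beta a_0/(d+\beta)$. For small $\varepsilon_1$ every such profile is excluded. So no neighbor agrees with $X$ to within $e^{-a_0}$ at time $\sigma$. ∎

## III. Applications

Throughout this section we suppose that $KW/\log N\to\kappa$. Limits of random quantities are in probability.

### A. The Longest Usable Window

**Corollary.** *If $\kappa>1-D/d$, then conclusion (c) holds however the delays are placed.*

*Suppose instead that the delays are equally spaced and $D>1+c$. Then*

$$\frac{\log(1/\rho)}{\log N}\to\max\Big\{\frac{1-\kappa}{D},\ \frac1d\Big\}. \tag{11}$$

*In this case conclusion (b) holds if $\kappa<1-D/d$, and conclusion (d) holds if $\kappa>1-D/d$.*

The condition $D>1+c$ holds for every Sinai–Ruelle–Bowen (SRB) measure, since Pesin's formula gives $K=\lambda$.

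*Proof.* The first claim follows by comparing $L_{\rm all}$ with $L_\emptyset$.

Now let the spacing be $g=W/(d-1)$. A grouping with $q\ge1$ groups containing $m$ indices has $w\ge g(m-q)$. Since $D-c>1$,

$$\tilde S_{\mathcal G}(L)-dL\ \ge\ (D-1)L-(L-Kg)(m-q).$$

Equality holds for the single group of all indices, where $m-q=d-1$. Every other nonempty grouping has $m-q\le d-2$. There are two cases.

- If $L\le Kg$, every nonempty grouping has $\tilde S_{\mathcal G}(L)\ge dL+(D-1)L$.
- If $L>Kg$, the single group is the cheapest nonempty grouping, by a margin of at least $L-Kg$.

Thus $\min\tilde S_{\mathcal G}(L)=\min(dL,\,KW+DL)$, and part (a) gives Eq. (11).

Let $\kappa>1-D/d$. At $L=L_\emptyset$, both $dL+(D-1)L$ and $KW+DL$ exceed $\log N$ by a fixed multiple of $\log N$. The slopes are bounded, so the hypothesis of (d) follows.

Let $\kappa<1-D/d$. At $L=L_{\rm all}$, the excess $dL-\log N$ is at least a fixed multiple of $\log N$. So is

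$$(d-1)(L-Kg)=(D-1)L+dL-\log N.$$

The hypothesis of (b) follows. ∎

This proves Eq. (1). Equivalently, for $d>D$ and equal spacing, the amount of data needed for a long window $W$ is

$$N=\exp\Big[(1+o(1))\,\frac{d}{d-D}\,KW\Big].$$

### B. Unequal Delays

Consider $d-1$ bounded delays followed by one long delay. Grouping the short delays and leaving the last one ungrouped gives $L_{\mathcal G}\sim\log N/(D+1)$. By (c), true neighbors are lost once $\kappa>1/(D+1)$, however many short delays are used. When $d>D+1$, this is strictly earlier than the limit for equal spacing.

For a map, consider next two clusters of bounded span at the ends of the window, each with more than $D$ delays. Let $\kappa>1/2$. A grouping that bridges the clusters has $L_{\mathcal G}\le L_{\rm all}$ or $L_{\mathcal G}<0$. In any other grouping, each cluster contributes at least $D$ to $qD+u$, and equality can be attained. Part (a) gives

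$$\rho=N^{-1/(2D)+o(1)}.$$

The neighbor distances are those of an attractor with twice the correct dimension.

### C. The Continuity and Undersampling Statistics

The undersampling statistic $\Gamma$ of [1] is the largest, over the components, of the probability that two random values of the signal are as close as $\mathbf v(X)$ and its nearest neighbor are in that component. The delays are accepted when the average of $\Gamma$ is below a fixed confidence level.

By part (a), $\rho\le N^{-1/d+o(1)}$ for every choice of delays. For almost every $\alpha$ the distribution of the signal has no atoms, by Fubini's theorem. Hence $\Gamma\to0$, and so does its average. For fixed $d$, the test eventually accepts every set of delays, including those for which the neighbors are entirely false. The reason is that accidental neighbors lie at distances near $N^{-1/d}$, far below the size of the attractor against which $\Gamma$ compares them.

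For equal spacing and $D>1+c$, the repair is to use the accidental distance as the baseline. By Eq. (11),

$$\Theta=\frac{d\log(1/\rho)}{\log N}\ \to\ \max\Big\{1,\ \frac dD(1-\kappa)\Big\}.$$

The limit exceeds one exactly when Eq. (1) holds. Computing $\Theta$ requires neither $D$ nor $K$.

For unequal spacing, the second example of Sec. III B shows that distances alone can mislead. One should then inspect the samples that the reconstruction skips. Suppose some fixed number $m_0$ of consecutive samples gives a smooth embedding of $M$, as in Takens' theorem. The statistic

$$\omega=\max_{0\le t<W+m_0}|h_\alpha(T^tX)-h_\alpha(T^tY)|$$

is then within constant factors of $\max_{0\le t\le W}|T^tX-T^tY|$. So $\log(1/\omega)/\log N$ stays above a positive constant under (b) and tends to zero under (c). For maps this separates true from false neighbors for every pattern of delays, apart from ties.

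The theorem also describes the continuity statistic $\varepsilon^*$ of [1], computed with at most $k\ge5$ neighbors at the 5% level. It lies between the smallest and the largest of the $k$ differences in the candidate coordinate. Under (b) it is $O(N^{-\theta})$ for every candidate inside the window. Under (d) it is at least $N^{-\varepsilon}$ for any prescribed new candidate, even when $d$ is far above $2D$.

### D. The Lorenz and Hénon Attractors

The SRB measure of the classical Lorenz flow has exponential decay of correlations [18]. So do the SRB measures of the Hénon maps at Benedicks–Carleson parameters [19]. Both systems can be modified away from their attractors to live on compact manifolds. The corollary therefore applies to a single thinned orbit of either one, with a typical observable.

For the Lorenz system, take the usual numerical value $D\approx2.06$. Three equally spaced coordinates then support a window of about $0.31\log N/K$, and five support about $0.59\log N/K$. If four of the five delays are short, the window cannot exceed about $0.33\log N/K$. These are leading-order values.

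## IV. Conclusions

For low-dimensional chaos, the delays and the embedding dimension obey one sharp condition that involves the amount of data. Neighbors are true when following an orbit through the whole window is more probable than every other way of matching its coordinates. For maps this gives a formula for each pattern of delays. For SRB measures of both maps and flows it gives the optimal window $(1-D/d)\log N/K$.

The result has limits. It concerns exponents for noise-free data and does not treat ties. False neighbors are shown to be separated by $N^{-o(1)}$, rather than by a constant. The delays must be prescribed or chosen from independent data. For flows, a gap remains between the two bounds when a grouping with several groups is competitive.

Finally, the proof uses the fact that there is one expanding and one contracting direction. In higher dimensions we expect the threshold to involve more of the Lyapunov spectrum, and we leave that case open.

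## References

[1] L. M. Pecora, L. Moniz, J. Nichols, and T. L. Carroll, Chaos **17**, 013110 (2007); arXiv:nlin/0602048.

[2] K. H. Kraemer, G. Datseris, J. Kurths, I. Z. Kiss, J. L. Ocampo-Espindola, and N. Marwan, New J. Phys. **23**, 033017 (2021).

[3] E. Tan, S. Algar, D. Corrêa, M. Small, T. Stemler, and D. Walker, arXiv:2302.03447.

[4] F. Takens, Lecture Notes in Mathematics **898**, 366 (1981).

[5] T. Sauer, J. A. Yorke, and M. Casdagli, J. Stat. Phys. **65**, 579 (1991).

[6] K. Barański, Y. Gutman, and A. Śpiewak, Nonlinearity **33**, 4940 (2020).

[7] K. Barański, Y. Gutman, and A. Śpiewak, arXiv:2401.15712.

[8] A. Śpiewak, "On the convergence of the False Nearest Neighbours algorithm," arXiv:2611.18087.

[9] M. Casdagli, S. Eubank, J. D. Farmer, and J. Gibson, Physica D **51**, 52 (1991).

[10] E. Olbrich and H. Kantz, Phys. Lett. A **232**, 63 (1997).

[11] M. Cencini, M. Falcioni, E. Olbrich, H. Kantz, and A. Vulpiani, Phys. Rev. E **62**, 427 (2000).

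[12] D. Ruelle, Bol. Soc. Brasil. Mat. **9**, 83 (1978).

[13] L.-S. Young, Ergodic Theory Dynam. Systems **2**, 109 (1982).

[14] F. Ledrappier and L.-S. Young, Ann. of Math. **122**, 540 (1985).

[15] C. Dong and Q. Qiao, arXiv:2408.02397.

[16] D. S. Ornstein and B. Weiss, IEEE Trans. Inform. Theory **39**, 78 (1993).

[17] C. J. Stone, Ann. Statist. **5**, 595 (1977).

[18] V. Araújo and I. Melbourne, Ann. Henri Poincaré **17**, 2975 (2016).

[19] M. Benedicks and L.-S. Young, Astérisque **261**, 13 (2000).
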